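\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ques}{Question}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\title{Maximizers of Gaussian Kernels and the Siegel Disc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the exponents for which Gaussian kernels have only Gaussian maximizers. Lieb proved in 1990 that this holds for every nondegenerate complex Gaussian kernel from $L^p(\mb R^n)$ to $L^q(\mb R^n)$ if $p\le q$, and for certain special kernels if $p>q$. We show that for $p>q$ it holds for all kernels if and only if $n=1$ and $q\le 2\le p$. In every other case, Gaussians can miss the norm by an arbitrarily large factor. As in He's treatment of the oscillator representation, we use a compactification, here to find a best pair of Gaussians. For $q\le 2\le p$, a Hermite expansion then yields a criterion for each kernel: the maximizers are Gaussian exactly when a certain Bargmann--Segal symbol lies in the convex hull of $U(2n)/O(2n)$. For all $p>q$, we then find the norm of every kernel up to a factor $c^n$, and we compute the exact growth rate of the norms of its tensor powers in terms of Gaussian weights.
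\end{abstract}

\section{Introduction}
Several sharp inequalities in harmonic analysis give the norm of an operator whose kernel is the exponential of a quadratic form. The Hausdorff--Young inequality of Babenko and Beckner is one (\cite{bab}, \cite{be}). Nelson's hypercontractive inequality is another, together with its extension to complex time by Weissler and Epperson (\cite{ne}, \cite{we}, \cite{ep}). In each case the norm is found by testing on Gaussians. Lieb explained this by a general theorem \cite{lieb}, which we now recall.

A {\bf Gaussian} on $\mb R^n$ is a function $c\exp(-\frac12x^tAx+l^tx)$, where $c\neq0$, $l\in\mb C^n$, and $A$ is complex symmetric with $\re A>0$. It is {\bf centered} if $l=0$. A {\bf Gaussian kernel} is a Gaussian $G(x,y)$ on $\mb R^n\times\mb R^n$; Lieb calls these kernels nondegenerate. We write $M$ for its matrix and $D$ for the upper right $n\times n$ block of $M$. Throughout, $1<p,q<\infty$. Put
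$$Gg(x)=\int G(x,y)g(y)\,dy,\qquad C_{p,q}(G)=\sup_{g\neq0}\frac{\|Gg\|_q}{\|g\|_p}.$$
This supremum is attained, and a function attaining it is called a {\bf maximizer}. Let $C^0_{p,q}(G)$ be the supremum over Gaussians $g$ only.

\begin{thm}[Lieb \cite{lieb}]\label{lieb}
A centered Gaussian kernel has a unique maximizer up to a scalar, and it is a centered Gaussian, in each of the following cases:
\begin{enumerate}
\item[(A)] $D$ is real;
\item[(B)] $D$ is purely imaginary, and $p\le2$ or $q\ge2$;
\item[(C)] $p\le q$.
\end{enumerate}
\end{thm}

The proof of (C) uses Minkowski's integral inequality, which points the wrong way when $p>q$. Thus the theorem leaves undecided the general kernel for every $p>q$, and even the Fourier transform between Gaussian weights for $q<2<p$. Janson's stochastic approach \cite{ja} and the recent noncommutative Hausdorff--Young inequalities (\cite{qx}, \cite{wy}) also concern maps that do not lower the exponent. We know of no treatment of the remaining cases. Our first result settles them.

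\begin{thm}\label{main}
Let $q<p$.
\begin{enumerate}
\item Suppose that $q\le2\le p$ and that $D$ is a complex multiple of a real matrix, as is always the case for $n=1$. Then every maximizer of $G$ is a Gaussian.
\item Suppose that $n\ge2$ or that $2\notin[q,p]$. Then $C_{p,q}(G)/C^0_{p,q}(G)$ is unbounded as $G$ runs over the Gaussian kernels on $\mb R^n\times\mb R^n$.
\end{enumerate}
\end{thm}

\begin{cor}
All Gaussian kernels on $\mb R^n\times\mb R^n$ have only Gaussian maximizers if and only if either $p\le q$, or $n=1$ and $q\le2\le p$.
\end{cor}

In particular, the maximizers in case (B) are Gaussian for all exponents. They need not be unique; see 3.3.

One step of our argument uses an idea of He (\cite{he99}, \cite{he}; see also Betten--\'Olafsson \cite{bo}). In the Bargmann--Segal model, the oscillator representation of an element of the metaplectic group has as its kernel a scalar $\Lambda$ times the exponential of a quadratic form. The matrix of this form lies in the compact space $\mc S_{2n}\cong U(2n)/O(2n)$ of symmetric unitary matrices. He observed that this compactifies $Sp(n,\mb R)$, and that each matrix coefficient between polynomials is $\Lambda$ times a polynomial on the compactification.

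In our setting, the value of a kernel on a pair of Gaussians is a product of powers of $|\Lambda|$ and a function that is continuous on a compactification. This produces a best Gaussian pair. After normalizing by that pair, a Hermite expansion shows that the matrix coefficients of the kernel, like those in He's setting, are polynomials in one symmetric matrix $\mathbf Z$, which we call the {\bf symbol}. The symbol can lie outside the convex hull of $\mc S_{2n}$, and then the coefficients of high degree are large enough to defeat the Gaussians.

\begin{thm}[Criterion]\label{crit}
Let $q\le2\le p$ and $q<p$. Let $\mathbf Z$ be the symbol of a best Gaussian pair for $G$. The following are equivalent:
\begin{enumerate}
\item $\mathbf Z$ lies in the convex hull of $\mc S_{2n}$, that is, $\|\mathbf Z\|\le1$;
\item the pair is a local maximizer;
\item $C^0_{p,q}(G)=C_{p,q}(G)$;
\item every maximizer of $G$ is a Gaussian.
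\end{enumerate}
\end{thm}

It remains to say what the norm is when Gaussians fail. Let $s$ be the point of $[q,p]$ nearest to $2$. Define $\alpha,\beta\in(1,\infty]$ by
$$\frac1\alpha=\frac1q-\frac1s,\qquad\frac1\beta=\frac1s-\frac1p.$$
Let $\Sigma_1,\Sigma_2$ be the diagonal $n\times n$ blocks of $(\re M)^{-1}$. Note that $C_{s,s}(G)$ is computed by Theorem \ref{lieb}.

\begin{thm}[Size of the Norm]\label{size}
Let $q<p$. There is a constant $c=c(p,q)$ such that, for every $n$ and every Gaussian kernel,
$$c^{-n}\le\frac{C_{p,q}(G)}{(\det\Sigma_1)^{1/2\alpha}\,(\det\Sigma_2)^{1/2\beta}\;C_{s,s}(G)}\le c^n.$$
\end{thm}

There is also an exact statement. For centered $G$, put
$$C^*_{p,q}(G)=\inf_{u,v}\ \|u\|_\alpha\|v\|_\beta\ C_{s,s}\Big(\frac{G(x,y)}{u(x)v(y)}\Big).$$
Here $u,v$ run over the positive centered Gaussians, except that $u=1$ if $\alpha=\infty$ and $v=1$ if $\beta=\infty$. The last factor is computed on compactly supported functions and may be infinite. H\"older's inequality gives $C_{p,q}\le C^*_{p,q}$.

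\begin{thm}[Gaussian Weights]\label{weights}
Let $q<p$ and let $G$ be centered. The infimum above is attained, and
$$\lim_{N\to\infty}C_{p,q}(G^{\otimes N})^{1/N}=C^*_{p,q}(G).$$
If $q\le2\le p$, then in every dimension
$$C_{p,q}(G)\le C^*_{p,q}(G)\le\Gamma(1+\tfrac p2)^{1/p}\,\Gamma(1+\tfrac{q'}2)^{1/q'}\,C_{p,q}(G).$$
\end{thm}

Besides He's idea, we borrow several classical devices. Perturbing a Gaussian by a Hermite polynomial is a familiar test of optimality; see for example \cite{az}. The passage to weights is the factorization method of Maurey and Krivine (\cite{ma}, \cite{kr}). The use of a rotation of two copies to force Gaussianity is Lieb's, although we apply it to the weights. Random sums of translates go back to Stein \cite{st}, and Luecking \cite{lu} used such sums for embeddings with $p>q$.

In short, for $p>q$ Gaussians still govern the problem, but they do so as weights rather than as test functions.

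\section{Compactification of the Space of Gaussians}
\subsection{Setting}
From now on $q<p$. Put
$$a=q',\qquad b=p,\qquad\delta=\frac1q-\frac1p=1-\frac1a-\frac1b>0.$$
We drop the subscripts $p,q$ from $C$, $C^0$ and $C^*$. The condition $q\le2\le p$ says that $a,b\ge2$. The number $C(G)$ is the norm of the bilinear form
$$B(f,g)=\iint G(x,y)f(x)g(y)\,dx\,dy\qquad(f\in L^a,\ g\in L^b).$$
Passing to the transpose $G^t$ exchanges $a$ and $b$.

The kernel is a limit of finite sums of products in $L^q_x(L^{p'}_y)$. So the operator is compact and maximizers exist. If a pair $(f,g)$ attains the norm of $B$, then the equality case of H\"older's inequality gives nonzero constants $c_1,c_2$ with
\begin{equation}\label{el}
f\cdot Gg=c_1|f|^a,\qquad g\cdot G^tf=c_2|g|^b.
\end{equation}
The operators $G$ and $G^t$ preserve Gaussians, and so does $h\mapsto\overline h|h|^{m-2}$ for $m>1$. Therefore $f$ is Gaussian if and only if $g$ is. For the same reason, $C^0(G)$ is the supremum of
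$$\mc R(f,g)=\frac{|B(f,g)|}{\|f\|_a\|g\|_b}$$
over pairs of Gaussians. A pair of Gaussians is called {\bf critical} if it satisfies (\ref{el}), and {\bf best} if it attains $C^0(G)$. A best pair is critical, since each member has to be the H\"older dual of the image of the other.

A real translation of $(x,y)$ removes the real part of the linear term of $G$. The imaginary part can be absorbed in $f$ and $g$ without changing their norms. So we may assume that $G$ is centered whenever convenient.

\subsection{The Siegel Disc}
Let $\mc D_n$ be the set of complex symmetric $n\times n$ matrices of norm less than $1$. By Takagi's theorem, every complex symmetric matrix has the form $k\diag(\sigma_j)k^t$ with $k$ unitary and $\sigma_j\ge0$. Hence the closure $\overline{\mc D}_n$ is the convex hull of the space $\mc S_n$ of symmetric unitary matrices. Put
$$\Lambda(S)=\det(1-\overline SS)^{1/4}.$$
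If $S$ is the upper left block of the point of $\mc S_{2n}$ attached to a symplectic matrix in \cite{he}, this is the modulus of the metaplectic function of that paper. It is continuous on $\overline{\mc D}_n$ and vanishes on the boundary.

Up to scalars, the centered Gaussians are
$$f_S(x)=\exp(-\tfrac12x^tAx),\qquad A=(1-S)(1+S)^{-1},\quad S\in\mc D_n.$$
Since $\re A=(1+\overline S)^{-1}(1-\overline SS)(1+S)^{-1}$, we have
$$\|f_S\|_a={\rm const}\cdot\Lambda(S)^{-2/a}|\det(1+S)|^{1/a}.$$

\subsection{The Best Gaussian Pair}
Let $G$ be centered. Put $S_M=(1+M)^{-1}(1-M)\in\mc D_{2n}$, $\mathbf S=\diag(S,S')$ and $\mathbf A=(1-\mathbf S)(1+\mathbf S)^{-1}$. Then $|B(f_S,f_{S'})|$ is a constant times $|\det(M+\mathbf A)|^{-1/2}$, and
$$(M+\mathbf A)(1+\mathbf S)=(1+M)(1-S_M\mathbf S).$$
It follows that
\begin{equation}\label{ratio}
\mc R(f_S,f_{S'})={\rm const}\cdot\Lambda(S)^{\frac2a}\Lambda(S')^{\frac2b}\ \frac{|\det(1+S)|^{\frac12-\frac1a}\,|\det(1+S')|^{\frac12-\frac1b}}{|\det(1-S_M\mathbf S)|^{\frac12}}.
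\end{equation}

\begin{thm}\label{best}
If $a,b\ge2$, every centered Gaussian kernel has a best pair consisting of centered Gaussians.
\end{thm}
Proof: Since $\|S_M\|<1$, the denominator in (\ref{ratio}) has no zero on $\overline{\mc D}_n\times\overline{\mc D}_n$. So (\ref{ratio}) extends continuously to this compact set and vanishes on its boundary. Its maximum is therefore attained in the interior.

Now multiply a centered pair by $e^{l_1^tx}$ and $e^{l_2^ty}$. This adds to $\log\mc R$ a real quadratic form in the real and imaginary parts of $(l_1,l_2)$. The form is bounded above, because $\mc R\le C(G)$. Hence it is nonpositive, and linear terms do not help. Q.E.D.

\section{Matrix Coefficients of a Gaussian Kernel}
In this section $a,b\ge2$. Since $q<p$, at least one of them exceeds $2$.

\subsection{The Symbol of a Critical Pair}
Let $(f_0,g_0)$ be a critical pair with $\|f_0\|_a=\|g_0\|_b=1$. By (\ref{el}), the complex measure
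$$d\mu=B(f_0,g_0)^{-1}\,G(x,y)f_0(x)g_0(y)\,dx\,dy$$
has marginals $|f_0|^adx$ and $|g_0|^bdy$. Choose real affine coordinates in which both are the standard Gaussian measure $\gamma$. Then
\begin{equation}\label{norm}
\frac{\mc R(f_0\phi,g_0\psi)}{\mc R(f_0,g_0)}=\frac{|\int\phi(x)\psi(y)\,d\mu|}{\|\phi\|_{L^a(\gamma)}\|\psi\|_{L^b(\gamma)}}.
\end{equation}
Define the {\bf symbol} of the pair to be
$$\mathbf Z=\begin{pmatrix}0&Z\\Z^t&0\end{pmatrix},\qquad Z=\int xy^t\,d\mu.$$
The matrix $Z$ is determined up to real orthogonal factors on both sides, and $\|\mathbf Z\|=\|Z\|$. The density of $\mu$ is a centered Gaussian with matrix $(1+\mathbf Z)^{-1}$. In particular $\re(1+\mathbf Z)>0$. The Bargmann--Segal kernel of $\mu$ is
\begin{equation}\label{bs}
\int e^{u^tx-u^tu/2}\,e^{v^ty-v^tv/2}\,d\mu=\exp(u^tZv)\qquad(u,v\in\mb C^n).
\end{equation}

Define Hermite polynomials by $e^{u^tx-u^tu/2}=\sum_kH_{u,k}(x)/\sqrt{k!}$, with $H_{u,k}$ homogeneous of degree $k$ in $u$. The map $H_{u,k}\mapsto u^{\otimes k}$ extends to the usual unitary isomorphism of $L^2(\gamma)$ with $\hat\oplus_k{\rm Sym}^k\mb C^n$. Write $\phi_k$ for the components of $\phi$. Comparing coefficients in (\ref{bs}), we obtain

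\begin{lem}\label{coef}
For polynomials $\phi$ and $\psi$,
$$\int\phi(x)\psi(y)\,d\mu=\sum_k\phi_k^t\,Z^{\otimes k}\,\psi_k.$$
\end{lem}

\subsection{The Criterion}
\begin{thm}\label{dich}
Let $(f_0,g_0)$ be a critical pair. If $\|Z\|\le1$, then it maximizes $\mc R$, and all maximizers of $G$ are Gaussian. If $\|Z\|>1$, then it is not a local maximizer of $\mc R$ on $L^a\times L^b$.
\end{thm}
Proof: Suppose that $\|Z\|\le1$. By Lemma \ref{coef},
$$\Big|\int\phi\psi\,d\mu\Big|\le\|\phi\|_{L^2(\gamma)}\|\psi\|_{L^2(\gamma)}\le\|\phi\|_{L^a(\gamma)}\|\psi\|_{L^b(\gamma)}$$
for polynomials. By density and the boundedness of $B$, this holds on $L^a(\gamma)\times L^b(\gamma)$. So $(f_0,g_0)$ maximizes $\mc R$.

Let $(f,g)=(f_0\phi,g_0\psi)$ be any maximizing pair. By symmetry, assume $a>2$. Equality in the second inequality forces $|\phi|$ to be constant. By (\ref{el}), $h=Gg$ then has the modulus of a Gaussian. On the other hand, $h$ extends to an entire function on $\mb C^n$ with $|h(z)|\le ce^{c|z|^2}$. The entire function $h(z)\overline{h(\overline z)}$ is the exponential of a polynomial on $\mb R^n$, hence on $\mb C^n$. So $h$ has no zeros, and $h=e^Q$ with $\re Q\le c(1+|z|^2)$. The Borel--Carath\'eodory inequality shows that $Q$ is a polynomial of degree at most $2$. Thus $h$, $f$ and $g$ are Gaussian.

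Suppose next that $r=\|Z\|>1$. Choose unit vectors $u,v$ with $u^tZv=r$. For $k\ge1$ and $t>0$, put $\phi=1+tH_{u,k}$ and $\psi=1+tH_{v,k}$. By Lemma \ref{coef},
$$\int\phi\psi\,d\mu=1+t^2r^k.$$
For every $\zeta\in\mb C$,
$$|1+\zeta|^a\le1+a\re\zeta+\tfrac12a(a-1)|\zeta|^2+c(|\zeta|^3+|\zeta|^{a+3}).$$
Since $H_{u,k}$ has mean $0$ and $L^2$ norm $1$, we get $\|\phi\|_{L^a(\gamma)}\le1+\frac12(a-1)t^2+O(t^3)$. The same holds for $\psi$ with $b$ in place of $a$. Fix $k$ with $r^k>\frac12(a+b)$. Then (\ref{norm}) exceeds $1$ for all small $t$. Q.E.D.

\medskip
Theorem \ref{crit} follows. Indeed, by Theorem \ref{dich}, (1) implies the other three statements and (2) implies (1). Clearly (3) implies (2). Finally (4) implies (3), because maximizers exist.

\subsection{Kernels on the Line}
\begin{lem}\label{line}
If $n=1$, the symbol of a centered best pair satisfies $|Z|\le1$.
\end{lem}
Proof: For real $t$, take $\phi=e^{itx^2/2}$ and $\psi=e^{ity^2/2}$ in (\ref{norm}). The new pair is Gaussian and has the same norms. So $|\int\phi\psi\,d\mu|\le1$. Evaluating this Gaussian integral, we find that
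$$d(t)=\det\big(1-it(1+\mathbf Z)\big)=(1-it)^2+t^2Z^2$$
satisfies $|d(t)|\ge1$.

Suppose that $Z=re^{i\theta}$ with $r>1$. Since $\re(1+\mathbf Z)>0$, we have $r|\cos\theta|<1$, and so $\sin\theta\neq0$. If $\cos\theta\neq0$, then
$$|d(\cot\theta)|=\frac{1-r^2\cos^2\theta}{\sin^2\theta}<1.$$
If $\cos\theta=0$, then $|d(t)|^2=1-2(r^2-1)t^2+(1+r^2)^2t^4$, which is less than $1$ for small $t\neq0$. Both cases are contradictory. Q.E.D.

\medskip
We can now prove Theorem \ref{main} (1). Center $G$, and absorb the imaginary parts of the diagonal blocks of $M$ in $f$ and $g$. By real linear changes of $x$ and of $y$, make both diagonal blocks the identity. Then $D$ is still a complex multiple of a real matrix, so orthogonal changes make it diagonal. Now $G$ is a tensor product of $n$ kernels on the line.

Choose a centered best pair for each factor by Theorem \ref{best}. Their tensor product is a critical pair for $G$. Its matrix $Z$ is diagonal, with entries of modulus at most $1$ by Lemma \ref{line}. Theorem \ref{dich} completes the proof.

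\medskip
For an example, let $q<2<p$ and $G=\exp(-\frac12x^2-\frac12y^2-idxy)$ with $d>0$. The inequalities of H\"older and Plancherel give
$$C(G)\le(2\pi/d)^{1/2}\|e^{-x^2/2}\|_\alpha\|e^{-y^2/2}\|_\beta.$$
If $4d^2>\alpha\beta$, define $\lambda>0$ by $\beta/4+4\lambda^2/\beta=d^2/\alpha$. Equality then holds for both of the functions $g=\exp((\frac12-\frac\beta4\pm i\lambda)y^2)$. So the uniqueness in Theorem \ref{lieb} does not persist.

\subsection{A Symbol Outside the Disc}
The identity operator of the Fock space has kernel $e^{z\overline w}$. We dilate it slightly and conjugate $w$. Let $q<2\le p$; the case $q=2<p$ follows by transposition. Identify $\mb R^2$ with $\mb C$, and put
$$E(z,w)=\pi^{-\frac1q-\frac1{p'}}\exp\Big(rzw-\frac{|z|^2}q-\frac{|w|^2}{p'}\Big),\qquad r=(2/q)^{1/4}>1.$$
This is a Gaussian kernel, since $r^2<2/q\le4/(qp')$.

\begin{thm}
We have $C(E)>1$, while $C^0(E^{\otimes N})=1$ for every $N$. Hence Gaussians miss the norm of $E^{\otimes N}$ by a factor of at least $C(E)^N$.
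\end{thm}
Proof: Let $d\nu=\varrho\,dz$ with $\varrho=\pi^{-N}e^{-|z|^2}$ on $\mb C^N$. Write $f=\phi\varrho^{1/a}$ and $g=\psi\varrho^{1/b}$. Then
$$B(f,g)=\int\phi(z)h(rz)\,d\nu(z),\qquad h(z)=\int e^{z^tw}\psi(w)\,d\nu(w).$$
Here $h$ is the orthogonal projection of $\psi(\overline w)$ onto the Fock space. So, with norms taken for $\nu$, we have $\|h\|_2\le\|\psi\|_2\le\|\psi\|_b$.

Let $g$ be a Gaussian. Then $h$ is the exponential of a holomorphic quadratic polynomial. After a unitary change of variables, it is a constant times a product of functions $h_j(z)=\exp(\frac12\sigma z^2+(l_1+il_2)z)$ of one variable, with $l_1,l_2$ real and $0\le\sigma<1$. A direct integration gives
$$\log\|h_j\|_2=F(1),\qquad\log\|h_j(r\,\cdot)\|_q=F(\sqrt{q/2}),$$
where
$$F(\lambda)=-\frac{\log(1-\lambda^2\sigma^2)}{4\lambda^2}+\frac\lambda2\Big(\frac{l_1^2}{1-\lambda\sigma}+\frac{l_2^2}{1+\lambda\sigma}\Big).$$
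Each term of $F$ is nondecreasing on $(0,1]$. Therefore $\|h(r\,\cdot)\|_q\le\|\psi\|_b$, and $C^0(E^{\otimes N})\le1$. Equality holds for $\phi=\psi=1$, which is thus a best pair.

For $N=1$, the function $\overline z$ equals $u^tx$ for a unit vector $u$ in standard coordinates. So $u^tZu=\int\overline z\,\overline w\,d\mu=r>1$. By Theorem \ref{dich}, $C(E)>1$. Testing on products gives $C(E^{\otimes N})\ge C(E)^N$. Q.E.D.

\section{Gaussian Weights}
We return to arbitrary $q<p$. Notice that $a\ge s'$ and $b\ge s$. The spaces $L^{\alpha/s'}$ and $L^{\beta/s}$ are the duals of $L^{a/s'}$ and $L^{b/s}$.

\subsection{The Optimal Weights}
Call a pair of nonnegative functions $(U,V)\in L^{\alpha/s'}\times L^{\beta/s}$ {\bf admissible} if
\begin{equation}\label{adm}
|B(f,g)|\le\frac1{s'}\int|f|^{s'}U+\frac1s\int|g|^sV\qquad(f\in L^a,\ g\in L^b).
\end{equation}
Admissible pairs form a convex set. It is nonempty, since $|G|\le ce^{-\epsilon|x|^2-\epsilon|y|^2}$ for some $c,\epsilon>0$. Replacing $(f,g)$ by $(\lambda f,g/\lambda)$, we see that (\ref{adm}) is equivalent to
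\begin{equation}\label{adm2}
|B(f,g)|\le\Big(\int|f|^{s'}U\Big)^{1/s'}\Big(\int|g|^sV\Big)^{1/s}.
\end{equation}
The image of a Gaussian vanishes nowhere, so $U>0$ almost everywhere. By duality, (\ref{adm2}) is equivalent to
\begin{equation}\label{adm3}
\int|Gg|^sU^{1-s}\le\int|g|^sV\qquad(g\in L^b).
\end{equation}

Let $C_1(G)$ be the supremum of $\sum_i|B(f_i,g_i)|$ over all finite families with
$$\Big\|\sum|f_i|^{s'}\Big\|_{a/s'}\le1,\qquad\Big\|\sum|g_i|^s\Big\|_{b/s}\le1.$$
By (\ref{adm2}) and H\"older's inequality, every admissible pair satisfies
\begin{equation}\label{weak}
C(G)\le C_1(G)\le\|U\|_{\alpha/s'}^{1/s'}\|V\|_{\beta/s}^{1/s}.
\end{equation}
Call an admissible pair {\bf optimal} if both norms are at most $C_1(G)$, and if the weight whose exponent is infinite, when there is one, is constant. By (\ref{weak}), both norms then equal $C_1(G)$.

\begin{lem}\label{opt}
There is a unique optimal pair. The optimal pair of $G_1\otimes G_2$ is $(U_1\otimes U_2,V_1\otimes V_2)$, and $C_1(G_1\otimes G_2)=C_1(G_1)C_1(G_2)$.
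\end{lem}
Proof: Let $K$ be the set of nonnegative pairs with both norms at most $C_1(G)$. It is convex and weak$^*$ compact. For a finite family, put
$$\Psi(U,V)=\sum_i\Big(\frac1{s'}\int|f_i|^{s'}U+\frac1s\int|g_i|^sV-|B(f_i,g_i)|\Big).$$
These continuous affine functions form a convex cone. Each has a nonnegative maximum on $K$, by duality, the inequality of arithmetic and geometric means, and the definition of $C_1$. Ky Fan's lemma (\cite{djt}, 9.10) says that such functions are all nonnegative at some point of $K$. This point is admissible. A weight in $L^\infty$ can be replaced by its norm, so an optimal pair exists.

The midpoint of two optimal pairs is optimal, and hence has the same norms. Uniqueness follows from the strict convexity of $L^m$ for $1<m<\infty$.

Applying (\ref{adm3}) in one variable after the other shows that $(U_1\otimes U_2,V_1\otimes V_2)$ is admissible. So $C_1(G_1\otimes G_2)\le C_1(G_1)C_1(G_2)$ by (\ref{weak}). Products of families give the opposite inequality. Q.E.D.

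\begin{thm}\label{gw}
Let $G$ be centered. Each optimal weight with a finite exponent is a centered Gaussian. Consequently $C_1(G)=C^*(G)$, and the infimum defining $C^*(G)$ is attained.
\end{thm}
Proof: The kernel $G\otimes G$ is invariant when $(x_1,x_2)$ and $(y_1,y_2)$ are rotated through the same angle. By Lemma \ref{opt}, $U(x_1)U(x_2)$ is invariant under these rotations.

Suppose that $\alpha<\infty$. Let $\chi$ be the characteristic function of the probability density proportional to $U^{\alpha/s'}$. The invariance gives
$$\chi(t\xi)\chi(t'\xi)=\chi\big(\sqrt{t^2+t'^2}\,\xi\big)\qquad(t,t'\in\mb R,\ \xi\in\mb R^n).$$
So every linear functional has a centered normal distribution, and $U$ is a centered Gaussian. The same argument applies to $V$.

Put $u=U^{1/s'}$ and $v=V^{1/s}$. By (\ref{adm2}), the kernel $G/(u\otimes v)$ has $L^s$ norm at most $1$. So $C^*(G)\le\|u\|_\alpha\|v\|_\beta=C_1(G)$. Conversely, any competitor for $C^*(G)$ with a finite value gives an admissible pair after scaling. Then (\ref{weak}) gives $C_1(G)\le C^*(G)$. Q.E.D.

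\subsection{Tensor Powers}
\begin{lem}\label{avg}
If $s=2$, then $C_1(G)\le\Gamma(1+\frac a2)^{1/a}\Gamma(1+\frac b2)^{1/b}\,C(G)$.
\end{lem}
Proof: Take a family as in the definition of $C_1$. We may assume that $B(f_i,g_i)\ge0$. Let $\xi_i$ be independent standard complex normal variables, and put $f=\sum\xi_if_i$ and $g=\sum\overline\xi_ig_i$. Since $\frac1a+\frac1b<1$,
$$\sum B(f_i,g_i)=\mb E\,B(f,g)\le C(G)\,(\mb E\|f\|_a^a)^{1/a}(\mb E\|g\|_b^b)^{1/b}.$$
Now $\mb E\|f\|_a^a=\Gamma(1+\frac a2)\int(\sum|f_i|^2)^{a/2}\le\Gamma(1+\frac a2)$, and likewise for $g$. Q.E.D.

\medskip
For $q\ge2$ and independent random signs $\epsilon_i$, we shall use the inequality
\begin{equation}\label{signs}
\mb E\Big|\sum\epsilon_iz_i\Big|^q\ge\Big(\sum|z_i|^2\Big)^{q/2}\ge\sum|z_i|^q.
\end{equation}

\begin{lem}\label{dyadic}
Let $2\le q<p$ and let $T:L^p\to L^q$ be bounded. Suppose that the nonzero values of $|g_1|,\dots,|g_m|$ lie in the union of $L$ intervals $[2^k,2^{k+1})$. Then
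$$\Big(\sum\|Tg_i\|_q^q\Big)^{1/q}\le c_p\,L\,(1+\log_2m)\,\|T\|\ \Big\|\Big(\sum|g_i|^q\Big)^{1/q}\Big\|_p.$$
\end{lem}
Proof: Fix one of the $L$ values of $k$ and an integer $0\le j\le\log_2m$. Let $E_i=\{2^k\le|g_i|<2^{k+1}\}$. Let $Y$ be the set of points lying in at least $2^j$ and fewer than $2^{j+1}$ of the $E_i$. Put $h_i=g_i1_{E_i\cap Y}$. Each $g_i$ is the sum of these pieces over $(k,j)$. So it suffices to bound $(\sum\|Th_i\|_q^q)^{1/q}$ by the right side without the factor $L(1+\log_2m)$.

Let $h=\sum\epsilon_i\eta_ih_i$, where $\eta_i\in\{0,1\}$ has mean $2^{-j}$ and all the variables are independent. By (\ref{signs}),
$$\mb E\|Th\|_q^q\ge2^{-j}\sum\|Th_i\|_q^q.$$
At a point of $Y$ we have $|h|\le2^{k+1}X$, where $X$ is a sum of fewer than $2^{j+1}$ of the $\eta_i$. Since $\mb Ee^X\le e^{2(e-1)}$, it follows that $\mb E\|h\|_p^p\le c_p^p\,2^{kp}|Y|$. Therefore
$$\sum\|Th_i\|_q^q\le c_p^q\|T\|^q\,2^j2^{kq}|Y|^{q/p}.$$
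Finally, $\sum|g_i|^q\ge2^j2^{kq}$ on $Y$. Q.E.D.

\medskip
We now prove Theorem \ref{weights}. By Lemma \ref{opt} and Theorem \ref{gw},
$$C(G^{\otimes N})\le C_1(G^{\otimes N})=C^*(G)^N.$$
If $s=2$, Lemma \ref{avg}, applied to $G$ and to $G^{\otimes N}$, gives the remaining assertions.

Otherwise we may assume by transposition that $s=q>2$. Then $a=s'$, and taking the supremum over the $f_i$ gives
$$C^*(G)=\sup\frac{(\sum\|Gg_i\|_q^q)^{1/q}}{\|(\sum|g_i|^q)^{1/q}\|_p}.$$
Given $0<\lambda<C^*(G)$, choose simple functions $g_1,\dots,g_m$ for which this ratio exceeds $\lambda$. Their $m^N$ tensor products of length $N$ have ratio at least $\lambda^N$. The nonzero moduli of these products lie in $O(N)$ dyadic intervals. Lemma \ref{dyadic} gives $\lambda^N\le O(N^2)\,C(G^{\otimes N})$, and the theorem follows.

\section{Estimates on the Norm}
In this section we prove Theorem \ref{size}. The letter $c$ denotes constants that depend only on $p$ and $q$. We use Theorem \ref{lieb} (C) for maps from $L^s$ to $L^s$.

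\subsection{The Upper Bound}
The quotient in Theorem \ref{size} is unchanged by centering, by transposition, and by real linear changes of $x$ and of $y$. So assume that $G$ is centered and that $\Sigma=(\re M)^{-1}$ has diagonal blocks $\Sigma_1=\Sigma_2=1$. Then $\Sigma\le2$, that is, $\re M\ge\frac12$. We have to compare $C(G)$ with $C_{s,s}(G)$. Put
$$\theta=\tfrac18\min(s-1,s'-1)\le\tfrac18,\qquad G_\theta=G\,e^{\theta(|x|^2+|y|^2)/2}.$$

\begin{lem}\label{narrow}
Let $H$ be $G$ or $G_\theta$. The norm of $H$ on $L^{s'}\times L^s$ is attained at centered Gaussians $f,g$ with $|f|\propto e^{-x^tP_1x/2}$, $|g|\propto e^{-y^tP_2y/2}$ and $P_1,P_2\ge2\theta$.
\end{lem}
Proof: Such a centered pair exists by Theorem \ref{lieb}. The real part of the matrix of $H$ is at least $\frac14$. So $|f|^{s'-1}\propto|Hg|=O(e^{-|x|^2/8})$, which gives $(s'-1)P_1\ge\frac14$. Similarly $(s-1)P_2\ge\frac14$. Q.E.D.

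\medskip
Take the pair $(f,g)$ for $G_\theta$, and multiply its members by $e^{\theta|x|^2/2}$ and $e^{\theta|y|^2/2}$. Each norm grows by a factor of at most $2^{n/2}$. Testing $G$ on the new pair gives $C_{s,s}(G_\theta)\le2^nC_{s,s}(G)$. By H\"older's inequality,
$$C(G)\le\|e^{-\theta|x|^2/2}\|_\alpha\|e^{-\theta|y|^2/2}\|_\beta\,C_{s,s}(G_\theta)\le c^nC_{s,s}(G).$$

\subsection{The Lower Bound}
Now let $(f,g)$ be the pair of Lemma \ref{narrow} for $G$, with $\|f\|_{s'}=\|g\|_s=1$. We move it around at a controlled cost.

\begin{lem}\label{move}
For $t=(t_1,t_2)\in\mb R^n\times\mb R^n$, put
$$m_1=(1+P_1^{-1})t_1+\Sigma_{12}t_2,\qquad m_2=\Sigma_{21}t_1+(1+P_2^{-1})t_2.$$
There are Gaussians $f_t,g_t$ with $|f_t(x)|=|f(x-m_1)|$, $|g_t(y)|=|g(y-m_2)|$ and
$$|B(f_t,g_t)|\ge e^{-\lambda|t|^2}C_{s,s}(G),\qquad\lambda=1+\frac1{4\theta}.$$
\end{lem}
Proof: Put $\tau=\Sigma t$, so that $\re M\tau=t$. Define
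$$\tilde f(x+\tau_1)=f(x)e^{(M\tau)_1^tx},\qquad\tilde g(y+\tau_2)=g(y)e^{(M\tau)_2^ty}.$$
A translation of the integral gives $B(\tilde f,\tilde g)=e^{-\tau^tM\tau/2}B(f,g)$. The factor has modulus $e^{-t^t\Sigma t/2}\ge e^{-|t|^2}$. Completing the square gives
$$|\tilde f(x)|=e^{t_1^tP_1^{-1}t_1/2}\,|f(x-m_1)|,$$
and similarly for $\tilde g$. Divide $\tilde f$ and $\tilde g$ by these constants, whose product is at most $e^{|t|^2/4\theta}$. Q.E.D.

\medskip
Suppose first that $s=2$. Let $t$ be a standard normal vector. Then $m_1$ and $m_2$ are normal with covariance at least $1$, so their densities are at most $1$. Hence $\mb E|f_t|^2$ and $\mb E|g_t|^2$ are probability densities bounded by $1$. They have norm at most $1$ in every $L^m$ with $m\geq 1$. Averaging (\ref{adm}) for the optimal weights, we get
$$(1+2\lambda)^{-n}C_{2,2}(G)\le\mb E|B(f_t,g_t)|\le C_1(G).$$
Lemma \ref{avg} now gives the lower bound.

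By transposition, the remaining case is $s=q>2$. Take $t_1=0$. Then $m=m_2$ runs over $\mb R^n$, and $|t|\le|m|$. So for each $m$ there is a function $g_m$ with
$$|g_m(y)|=|g(y-m)|,\qquad\|Gg_m\|_q\ge e^{-\lambda|m|^2}C_{q,q}(G).$$
Put $\Delta=(\det P_2)^{1/2}$. The cells $m+P_2^{-1/2}[0,1)^n$ of the lattice $P_2^{-1/2}\mb Z^n$ have volume $1/\Delta$ and diameter at most $\sqrt{n/2\theta}$. Consider the lattice points $m$ whose cells meet $[0,1]^n$. Their number $J$ is at least $\Delta$, and they satisfy $|m|^2\le cn$. Let $h=\sum\epsilon_mg_m$, summed over these points. By (\ref{signs}), the signs can be chosen so that
$$\|Gh\|_q\ge c^{-n}J^{1/q}C_{q,q}(G).$$

Since $\|g\|_q=1$, we have $\|g\|_\infty\le c^n\Delta^{1/q}$ and $\|g\|_1\le c^n\Delta^{1/q-1}$. Also $\sum_{j\in\mb Z}e^{-(u-j)^2/2}\le4$ for real $u$. Therefore
$$\|h\|_\infty\le4^n\|g\|_\infty,\qquad\|h\|_1\le J\|g\|_1,\qquad\|h\|_p\le c^n\Delta^{1/q}(J/\Delta)^{1/p}.$$
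We conclude that
$$C(G)\ge c^{-n}(J/\Delta)^\delta C_{q,q}(G)\ge c^{-n}C_{q,q}(G).$$
This completes the proof of Theorem \ref{size}.

\section{Kernels Without Gaussian Maximizers}
We now prove Theorem \ref{main} (2). Again $c$ denotes positive constants that depend only on $p$ and $q$.

It suffices to treat the lowest dimension in each case. Indeed, let $G'=G\otimes e^{-x^2-y^2}$, with one more variable on each side. Integrating out the new variable against $e^{-x^2}$ or $e^{-y^2}$ takes Gaussians to Gaussians. So H\"older's inequality gives $C^0(G')\le\kappa C^0(G)$, where $\kappa=\|e^{-x^2}\|_{a'}\|e^{-y^2}\|_{b'}$. Testing on products gives $C(G')\ge\kappa C(G)$.

\subsection{The Plane: The Bargmann Projection}
Identify $\mb R^2$ with $\mb C$. For $0<\epsilon\le1$, put
$$G_\epsilon(z,w)=\pi^{-1}\exp\big(z\overline w-\tfrac12|z|^2-\tfrac12|w|^2-\epsilon|w|^2\big).$$
Its modulus is $\pi^{-1}\exp(-\frac12|z-w|^2-\epsilon|w|^2)$, so it is a Gaussian kernel.

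\begin{thm}
For every $q<p$, we have $C(G_\epsilon)/C^0(G_\epsilon)\ge c\,\epsilon^{-\delta/2}$.
\end{thm}
Proof: Here $\Sigma_2=(2\epsilon)^{-1}$ and $\Sigma_1=1+(2\epsilon)^{-1}$ are scalar $2\times2$ matrices. The function $e^{-|z|^2/2}$ is an eigenfunction with eigenvalue $(1+\epsilon)^{-1}$, so $C_{s,s}(G_\epsilon)\ge\frac12$. Since $\frac1\alpha+\frac1\beta=\delta$, Theorem \ref{size} gives $C(G_\epsilon)\ge c\,\epsilon^{-\delta}$.

Let $g$ be a Gaussian and let $F=G_\epsilon g$. Then $e^{|z|^2/2}F$ is holomorphic, so
$$F(z)={\rm const}\cdot\exp\big(\tfrac12\sigma z^2+lz-\tfrac12|z|^2\big).$$
The real part of the matrix of $F$ has eigenvalues $1\pm|\sigma|$. Thus $F$ can be wide in one direction only, and
$$\|F\|_q=c\,(1-|\sigma|^2)^{-\delta/2}\|F\|_p.$$
Since $g$ is bounded,
$$|F|\le{\rm const}\cdot e^{-|\cdot|^2/2}*e^{-\epsilon|\cdot|^2}={\rm const}\cdot e^{-\epsilon|z|^2/(1+2\epsilon)}.$$
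This forces $1-|\sigma|\ge\frac23\epsilon$. Young's inequality gives $\|F\|_p\le2\|g\|_p$. Hence $C^0(G_\epsilon)\le c\,\epsilon^{-\delta/2}$. Q.E.D.

\subsection{The Line: The Heat Kernel at Complex Time}
By transposition, we may assume that $2<q<p$. For $\re t>0$, put
$$k_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t},\qquad K_t(x,y)=k_t(x-y)e^{-y^2/2}.$$
Then $K_t$ is a Gaussian kernel with $\Sigma_2=1$.

\begin{lem}\label{heat}
Let $h$ be a Gaussian on $\mb R$ with matrix $A$, and put $\rho=1+|A|^2\re t/\re A$. Then
$$\|k_t*h\|_q\le\rho^{-1/2q}\,|1+tA|^{\frac1q-\frac12}\,\|h\|_q,$$
with equality if $h$ is centered.
\end{lem}
Proof: The function $|\hat h|^2$ is proportional to $\exp(-\re(1/A)(\xi-\xi_0)^2)$, and convolution with $k_t$ multiplies it by $e^{-\xi^2\re t}$. Hence $\|k_t*h\|_2\le\rho^{-1/4}\|h\|_2$, with equality if $\xi_0=0$. The Gaussian $k_t*h$ has matrix $A/(1+tA)$, whose real part is $\rho\re A/|1+tA|^2$. Finally, for a Gaussian with matrix $A$, the ratio of its $L^q$ norm to its $L^2$ norm is $c\,(\re A)^{1/4-1/2q}$. Q.E.D.

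\begin{thm}
Let $2<q<p$. Fix $\eta=\re t/|t|\in(0,1)$. For all sufficiently small $|t|$,
$$C(K_t)/C^0(K_t)\ge c\,\eta^{\frac1q-\frac12},$$
where $c$ does not depend on $\eta$. The right side tends to infinity as $\eta\to0$.
\end{thm}
Proof: Let $g$ be a Gaussian and let $h=e^{-y^2/2}g$ have matrix $A$. Then $\re A>1$ and
$$\|h\|_q=c\,(\re A)^{-\delta/2}\|h\|_p\le c\,(\re A)^{-\delta/2}\|g\|_p.$$
Since $\rho\ge1$ and $\delta<1/q$, Lemma \ref{heat} gives
$$\|K_tg\|_q\le c\,(\re A+|A|^2\re t)^{-\delta/2}\,|1+tA|^{\frac1q-\frac12}\,\|g\|_p.$$
If $|tA|\le\frac12$, the coefficient of $\|g\|_p$ is at most $c\sqrt2$. If $|tA|>\frac12$, then
$$|A|^2\re t\ge\frac{\eta}{4|t|},\qquad|1+tA|\ge|t|\re(1/t+A)\ge\eta.$$
In this case the coefficient is at most $c\,(4|t|/\eta)^{\delta/2}\eta^{-1/2}$, which tends to $0$ with $|t|$. So $C^0(K_t)\le c$ for small $|t|$.

Next take $h=e^{-Ay^2/2}$ with $A=1/\overline t$. Then $\rho=2$, $|1+tA|=2\eta$ and $\re A=\eta/|t|$. For small $|t|$, the function $g=e^{y^2/2}h$ satisfies $\|g\|_q\le2\|h\|_q$. The equality case of Lemma \ref{heat} gives $C_{q,q}(K_t)\ge c\,\eta^{1/q-1/2}$. Here $s=q$, $\alpha=\infty$ and $\Sigma_2=1$. So Theorem \ref{size} gives $C(K_t)\ge c\,C_{q,q}(K_t)$. Q.E.D.

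\medskip
This completes the proof of Theorem \ref{main}.

\subsection{A Remaining Question}
When Gaussians are not maximizers, we have determined $C_{p,q}(G)$ only up to the factors in Theorems \ref{size} and \ref{weights}, and we have not identified the maximizers. Moreover, Theorem \ref{crit} is limited to $q\le2\le p$. The symbol of a critical pair makes sense for all exponents, so we ask the following.

\begin{ques}
Let $2<q<p$. For which symbols $\mathbf Z$ is a critical pair a maximizer? Is every Gaussian local maximizer a maximizer?
\end{ques}

\begin{thebibliography}{99}
\bibitem{az} E. Abbe and L. Zheng, A coordinate system for Gaussian networks, {\it IEEE Trans. Inform. Theory} 58 (2012), 721--733.
\bibitem{bab} K. I. Babenko, An inequality in the theory of Fourier integrals, {\it Izv. Akad. Nauk SSSR Ser. Mat.} 25 (1961), 531--542.
\bibitem{be} W. Beckner, Inequalities in Fourier analysis, {\it Ann. of Math.} 102 (1975), 159--182.
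\bibitem{bo} F. Betten and G. \'Olafsson, Causal compactification and Hardy spaces for spaces of Hermitian type, {\it Pacific J. Math.} 200 (2001), 273--312.
\bibitem{djt} J. Diestel, H. Jarchow and A. Tonge, {\it Absolutely Summing Operators}, Cambridge University Press, 1995.
\bibitem{ep} J. B. Epperson, The hypercontractive approach to exactly bounding an operator with complex Gaussian kernel, {\it J. Funct. Anal.} 87 (1989), 1--30.
\bibitem{he99} H. He, An analytic compactification of symplectic group, {\it J. Differential Geom.} 51 (1999), 375--399.
\bibitem{he} H. He, Functions on symmetric spaces and oscillator representation, {\it J. Funct. Anal.} 244 (2007), 536--564.
\bibitem{ja} S. Janson, On complex hypercontractivity, {\it J. Funct. Anal.} 151 (1997), 270--280.
\bibitem{kr} J.-L. Krivine, Th\'eor\`emes de factorisation dans les espaces r\'eticul\'es, {\it S\'eminaire Maurey--Schwartz} 1973--74, Expos\'es 22--23.
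\bibitem{lieb} E. H. Lieb, Gaussian kernels have only Gaussian maximizers, {\it Invent. Math.} 102 (1990), 179--208.
\bibitem{lu} D. H. Luecking, Embedding theorems for spaces of analytic functions via Khinchine's inequality, {\it Michigan Math. J.} 40 (1993), 333--358.
\bibitem{ma} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$, {\it Ast\'erisque} 11 (1974).
\bibitem{ne} E. Nelson, The free Markoff field, {\it J. Funct. Anal.} 12 (1973), 211--227.
\bibitem{qx} H. Qiu and X. Xiong, Noncommutative sharp Hausdorff--Young inequality, arXiv:2609.10424.
\bibitem{st} E. M. Stein, On limits of sequences of operators, {\it Ann. of Math.} 74 (1961), 140--170.
\bibitem{we} F. B. Weissler, Two-point inequalities, the Hermite semigroup, and the Gauss--Weierstrass semigroup, {\it J. Funct. Anal.} 32 (1979), 102--121.
\bibitem{wy} J. Wu and F. Yang, Sharp Hausdorff--Young inequalities for solvable and semisimple Lie groups, arXiv:2611.02597.
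\end{thebibliography}
\end{document}
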